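\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
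\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Moduli spaces of point objects on surfaces via quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Vilches. They describe the Bridgeland moduli spaces for the class of a point on a surface, near the contraction of disjoint rational curves or of two rational curves that meet.

\'Etale locally over the contracted surface, a tilting bundle turns these spaces into torus quotients of explicit binomial schemes. Their components, gluing and reducedness are then read off from matrices with two rows. No deformation theory is needed.
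\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth, projective surface $S$ is a moduli space of objects in its own derived category. Indeed, the stability manifold $\Stab(S)$ has a \emph{geometric chamber}, where all skyscraper sheaves are stable of the same phase, and for the standard stability conditions $\sigma$ in this chamber the moduli space $M_\sigma([pt])$ is $S$. Contractions of curves on $S$ give points on the boundary of the chamber, and one can ask what lies on the other side.

For a $(-1)$-curve, Toda \cite{Tod13} found the blown-down surface. For a smooth rational curve of self-intersection $-n \leq -3$, Tramel and Xia \cite{TX22} found that a second component $\P^{n-1}$ appears. Vilches \cite[Theorems 1.1 and 1.2]{Vil25b} extended this to two kinds of configurations, and our purpose is to give a simpler proof of both results. The first one concerns disjoint curves.

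\begin{teo}[Vilches] \label{teo:disjoint}
Let $C_1, \dots, C_r$ be pairwise disjoint smooth rational curves on a smooth, projective surface $S$, with $C_i^2=-n_i \leq -3$. The closure of the geometric chamber contains a stability condition $\sigma$ with these properties.
\begin{enumerate}
\item Exactly $r$ walls $W_1, \dots, W_r$ for $[pt]$ contain $\sigma$, and they meet transversally.
\item The good moduli space $M_\sigma([pt])$ is the surface $T$ in which each $C_i$ has been contracted to a singular point of type $\frac{1}{n_i}(1,1)$.
\item The $2^r$ chambers around $\sigma$ are indexed by the subsets $I \subseteq \{1, \dots, r\}$, and the moduli space for the chamber $I$ is $S \cup \bigcup_{i \in I} \P^{n_i-1}$. Here $C_i \subset S$ is identified with a rational normal curve in $\P^{n_i-1}$, and nothing else is glued.
\end{enumerate}
\end{teo}

The second one concerns a chain of length two.

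\begin{teo}[Vilches] \label{teo:inter}
Let $C_1, C_2$ be smooth rational curves on a smooth, projective surface $S$, meeting transversally in one point, with $C_i^2=-n_i \leq -3$. The closure of the geometric chamber contains a stability condition $\sigma$ with these properties.
\begin{enumerate}
\item Exactly three walls $W_1, W_2, W_{12}$ for $[pt]$ contain $\sigma$, and they cut a neighborhood of $\sigma$ into six chambers.
\item In one of these chambers the moduli space is $S \cup \P^{n_1+n_2-3} \cup \Bl_o \P^{n_1-1}$, for a point $o \in \P^{n_1-1}$. The gluing involves linear subspaces $\Pi_1 \cong \P^{n_1-2}$ and $\Pi_2 \cong \P^{n_2-1}$ of $\P^{n_1+n_2-3}$ that meet in a single point $e$. It identifies the exceptional divisor of the blow-up with $\Pi_1$, the curve $C_2$ with a rational normal curve of $\Pi_2$ through $e$, and the curve $C_1$ with the strict transform of a rational normal curve of $\P^{n_1-1}$ through $o$.
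\end{enumerate}
\end{teo}

The proof in \cite{Vil25b} crosses one wall at a time. It builds each component from universal extensions or elementary modifications, and compares tangent spaces. It then determines the scheme structure by computing obstructions, up to third order, in Thom--Whitney models of differential graded Lie algebras.

We replace these steps with one system of equations, which is valid along a whole fiber of the contraction and serves every nearby stability condition. We show that the $\sigma$-semistable objects are representations of a quiver with two or three vertices, of dimension one at each vertex. The relations are the binomials \eqref{eq:one} and \eqref{eq:two}. On each of at most two charts, they say that a vector with two entries lies in the kernel of a nowhere vanishing matrix. Row and column operations then give the scheme structure (Lemma \ref{lemma:kernel}).

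Besides general foundations, we quote two results. One is the existence of $\sigma$ (Theorem \ref{teo:limit}), which comes from the earlier preprint \cite{Vil25a} and is quoted in the same way in \cite{Vil25b}. The other is the standard tilting bundle on the resolution of a cyclic quotient singularity (Theorem \ref{teo:tilting}). We use no result proved in \cite{Vil25b}.

Our tools have a history. The quiver with relations is Wemyss's reconstruction algebra \cite{Wem11}, and we reprove the two cases of its presentation that we need. Craw \cite{Cra11} and Wemyss recovered the minimal resolution as its moduli space in one chamber, and Karmazyn \cite{Kar17} compared families of modules with families of complexes under tilting. Comparisons of Bridgeland or Gieseker stability with King stability appear in \cite{BCZ17, AS18}, and recently, for the class of a point on certain root stacks, in \cite{Nim26}. Our matrices also occur in \cite[\S\S 6.2, 8.2]{Vil25b}, as Yoneda products that compute tangent spaces. The point here is that, in suitable coordinates, they give the equations of the moduli space itself.

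\subsection{Structure of the paper}

Sections \ref{sec:stability} and \ref{sec:surfaces} contain what we need about stability conditions. Section \ref{sec:quivers} finds the equations of the moduli spaces, and Section \ref{sec:components} explains how to read components from such equations. We treat one curve in Section \ref{sec:single}, and deduce Theorem \ref{teo:disjoint} in Section \ref{sec:disjoint}. Theorem \ref{teo:inter} is proved in Section \ref{sec:inter}.

\subsection{Conventions}

Schemes and algebraic spaces are of finite type over $\C$. Fibers of complexes are derived, and supports are set-theoretic. We put $\ch^\beta = e^{-\beta}\ch$.

We say that a space is \emph{glued from its components} if its irreducible components are smooth, and it is \'etale locally a reduced union of coordinate subspaces of an affine space. The components then have reduced intersections. Moreover, a function on the space is the same as a collection of functions on the components that agree on the pairwise intersections, as one sees monomial by monomial. So the space is the scheme-theoretic gluing of its components along their intersections. We prove both theorems in this sense.

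\section{Bridgeland stability conditions} \label{sec:stability}

Our stability conditions $\tau=(Z_\tau, \Ps_\tau)$ are numerical and have the support property: the norm of the class of a semistable object $E$ is bounded by a constant times $\abs{Z_\tau(E)}$. The map $\tau \mapsto Z_\tau$ is a local homeomorphism from $\Stab(S)$ to $\Hom(K^{\mathrm{num}}(S), \C)$ \cite{Bri07}.

\subsection{Moduli stacks and spaces}

A $B$-point of the stack $\M_\tau(v)$ is a perfect complex on $S \times B$ whose fibers over closed points are $\tau$-semistable, of class $v$ and of a fixed phase. On the component of $\Stab(S)$ that we use, semistability is open and $\M_\tau(v)$ is algebraic of finite type \cite{Tod08, PT19}. It has a good moduli space $M_\tau(v)$ \cite[\S 7]{AHLH23}. Good moduli spaces are universal for maps to algebraic spaces and are preserved by base change \cite{Alp13}. We write $\M_\tau$ and $M_\tau$ when $v=[pt]$.

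\subsection{Walls and chambers}

The walls for the primitive class $[pt]$ make up the locus where strictly semistable objects of this class exist. We will find them with the following standard lemma, cf. \cite[\S 9]{Bri08}.

\begin{lemma} \label{lemma:nearby}
Let $\sigma=(Z, \Ps)$ be a stability condition, and let $v$ be a class with $Z(v) \in \R_{<0}$. For $\tau$ close enough to $\sigma$, put
\[ \theta_\tau(w) = -\Im \bigl(Z_\tau(w)/Z_\tau(v)\bigr). \]
An object $E$ of class $v$ is $\tau$-semistable (resp. $\tau$-stable) of phase near $1$ if and only if $E \in \Ps(1)$ and $\theta_\tau(E') \geq 0$ (resp. $>0$) for all $0 \neq E' \subsetneq E$ in $\Ps(1)$.
\end{lemma}

\begin{proof}
Using the action of $\C$, we may assume that $Z_\tau(v)=Z(v)$. Then $\theta_\tau$ is a positive multiple of $\Im Z_\tau$. By the support property, the objects of $\Ps((3/4, 5/4))$ with $\abs{\Re Z} \leq \abs{Z(v)}$ have finitely many classes $w$. Take $\tau$ so close to $\sigma$ that the slicings are at distance less than $1/8$, and that $\Im Z_\tau(w)$ has the sign of $\Im Z(w)$ for each of these classes with $\Im Z(w) \neq 0$.

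Let $E$ lie in $\Ps(1)$ or in $\Ps_\tau(1)$. Let $E' \to E \to E''$ come from a step of a Harder--Narasimhan or Jordan--H\"older filtration, for either stability condition. All phases of $E'$ and $E''$ lie in $(3/4, 5/4)$, both for $\sigma$ and for $\tau$. Hence the sign condition applies to $E'$, and $E'$ is a subobject of $E$ in both $\Ps((1/2, 3/2])$ and $\Ps_\tau((1/2, 3/2])$.

Suppose that $E \in \Ps_\tau(1)$. If $E \notin \Ps(1)$, its first Harder--Narasimhan factor for $\sigma$ has $\Im Z<0$. It then has $\Im Z_\tau<0$, which is impossible. So $E \in \Ps(1)$, and the inequalities hold because $\Ps(1) \subset \Ps_\tau((1/2, 3/2])$.

Conversely, suppose that $E \in \Ps(1)$ is not $\tau$-semistable (resp. not $\tau$-stable). We get a triangle as above with $E', E'' \neq 0$ and $\Im Z_\tau(E')<0$ (resp. $\leq 0$). Then $\Im Z(E') \leq 0$. As the $\sigma$-phases of $E'$ are at most $1$, this forces $E' \in \Ps(1)$, and then $E'' \in \Ps(1)$. So $E'$ violates the inequality.
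\end{proof}

\section{Stability conditions on surfaces} \label{sec:surfaces}

\subsection{Arcara--Bertram}

For $\beta \in \NS(S)_\Q$ and $\omega \in \Amp(S)_\Q$, the stability condition $\sigma_{\beta, \omega}$ of \cite{AB13} has central charge
\[ Z_{\beta, \omega} = -\ch_2^\beta + \frac{\omega^2}{2}\ch_0 + i\, \omega.\ch_1^\beta. \]
Its heart $\A_{\beta, \omega}$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $H^{-1}(E)$ is torsion-free with Harder--Narasimhan $\omega$-slopes $\leq \beta.\omega$, and $H^0(E)$ modulo torsion has slopes $>\beta.\omega$. All skyscraper sheaves $\O_s$ are stable of phase $1$. The next lemma uses the same estimate as \cite[\S 3.2]{Vil25a}.

\begin{lemma} \label{lemma:bogomolov}
Let $E \in \A_{\beta, \omega}$ be semistable of phase $\phi$, with $\Im Z_{\beta, \omega}(E)<\omega^2$. If $\phi>1/2$, then $H^0(E)$ is torsion. If $\phi<1/2$, then $H^{-1}(E)=0$.
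\end{lemma}

\begin{proof}
Let $G$ be a torsion-free slope semistable sheaf with $\abs{\Im Z_{\beta, \omega}(G)}<\omega^2$. The Bogomolov inequality and the Hodge index theorem give
\[ 2\ch_0(G)\ch_2^\beta(G) \leq \ch_1^\beta(G)^2 \leq (\omega.\ch_1^\beta(G))^2/\omega^2 < \omega^2, \]
so $\Re Z_{\beta, \omega}(G)>0$. If $H^0(E)$ is not torsion, its last Harder--Narasimhan factor for slope is such a $G$. It is a quotient of $E$ of phase less than $1/2$, so $\phi<1/2$. If $H^{-1}(E) \neq 0$, its first factor is such a $G$. Then $G[1]$ is a subobject of $E$ of phase greater than $1/2$, so $\phi>1/2$.
\end{proof}

\subsection{Limits}

From now on the curves $C_i$ are as in Theorem \ref{teo:disjoint} or Theorem \ref{teo:inter}. By Artin's criterion \cite[Theorem 2.3]{Art62}, they are the exceptional curves of a birational morphism $f\colon S \to T$ to a normal, projective surface. Their intersection matrix is invertible. So we can choose $\beta \in \NS(S)_\Q$ such that the numbers
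\[ \gamma_i = \beta.C_i + 1 - n_i/2 \]
are positive, and have sum less than $1$ on each connected component of $\Exc(f)$. We also fix $\eta \in \Amp(T)_\Q$.

\begin{teo}[{\cite[Theorem 1.3 and \S 5]{Vil25a}}] \label{teo:limit}
As the ample class $\omega$ tends to $f^\ast\eta$, the stability conditions $\sigma_{\beta, \omega}$ converge in $\Stab(S)$ to a stability condition $\sigma=(Z, \Ps)$ with $Z=Z_{\beta, f^\ast\eta}$.
\end{teo}

Our range for $\beta$ is the one recorded in \cite[Theorem 3.4(5)]{Vil25b}, with the integers $k_{i,j}$ there equal to zero. This $\sigma$ lies in the closure of the geometric chamber, and we will prove both theorems for it.

Let $C$ be the reduced fiber over a singular point $t \in T$. When $t$ is fixed, we number its components $C_1, \dots, C_\ell$, where $\ell \in \{1, 2\}$, and we put
\[ F_0 = \O_C, \qquad F_i = \O_{C_i}(-1)[1] \quad (1 \leq i \leq \ell). \]
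These are the simple perverse sheaves of \cite[\S 3.5]{VdB04}.

\begin{prop} \label{prop:phaseone}
\begin{enumerate}
\item The objects $\O_s$ and $F_i$ lie in $\Ps(1)$.
\item If $E \in \Ps(1)$ has rank zero, then its stable factors are supported on finitely many fibers of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to show that $\O_C$ and $\O_{C_i}(-1)$ are $\sigma_{\beta, \omega}$-semistable for $\omega$ near $f^\ast\eta$, with phases tending to $1$ and $0$ respectively. For a sheaf $G$ on $C$ with $\ch_1(G)=\sum d_iC_i$, Riemann--Roch gives
\[ \Re Z_{\beta, \omega}(G) = \sum d_i\gamma_i - \chi(G). \]
This is negative for $\O_C$ and positive for $\O_{C_i}(-1)$. The imaginary parts tend to $0$, so the phases have the stated limits. Since $\omega^2 \to \eta^2>0$, Lemma \ref{lemma:bogomolov} applies to the Harder--Narasimhan factors of both sheaves.

The first factor $G$ of $\O_C$ is a sheaf of phase greater than $1/2$, so it is torsion. The kernel $H^{-1}(\O_C/G)$ of $G \to \O_C$ is torsion-free, hence zero. A proper nonzero subsheaf of $\O_C$ has no sections, and therefore has $\Re Z_{\beta, \omega}>0$. Thus $G=\O_C$.

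The last factor of $\O_{C_i}(-1)$ has phase less than $1/2$. So it is a sheaf, and hence a quotient sheaf. Proper nonzero quotient sheaves have finite length and phase $1$, so this factor is all of $\O_{C_i}(-1)$.

(2) Let $F$ be a stable factor of $E$. By Lemma \ref{lemma:nearby} for the class of $F$, it is $\sigma_{\beta, \omega}$-stable of phase near $1$ when $\omega$ is near $f^\ast\eta$. Apply Lemma \ref{lemma:bogomolov} to whichever of $F$ and $F[-1]$ lies in $\A_{\beta, \omega}$. In the first case $H^0(F)$ is torsion, and in the second case $F[-1]$ is a sheaf. Either way $\ch_0(F) \leq 0$, with equality only if $F$ is a shifted torsion sheaf. The ranks of the factors add up to zero, so equality holds. Finally, $f^\ast\eta.\ch_1(F)=\Im Z(F)=0$, so $f$ contracts the support of $F$.
\end{proof}

\section{Local structure via quivers} \label{sec:quivers}

\subsection{The local model}

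Fix a singular point $t \in T$. We grade $\C[x,y]$ by $\Z/m$ as follows.
\begin{itemize}
\item If $\ell=1$, write $n=n_1$. Take $m=n$, and give $x$ and $y$ weight $1$.
\item If $\ell=2$, take $m=n_1n_2-1$, and give $x$ weight $n_2$ and $y$ weight $1$.
\end{itemize}
Let $R=R_0$, $R_1$ and (for $\ell=2$) $R_2$ be the weight spaces containing $1$, $x$ and $y$. For $\ell=2$, multiplying the weights by $n_1$ shows that this setup is symmetric under exchanging $(x, n_1)$ and $(y, n_2)$.

Let $g\colon X \to Y=\Spec R$ be the minimal resolution. Its exceptional locus is a chain with the same self-intersections as $C$, and we use the notation $C$, $C_i$, $F_i$ on $X$ too. For $\ell=2$ the curves $C_1, C_2$ are the toric divisors of the rays $\frac1m(n_2, 1)$ and $\frac1m(1, n_1)$. In particular, the rational function $y^{n_2}/x$ vanishes along $C_2$.

The germs $(T, t)$ and $(Y, 0)$ are analytically isomorphic \cite[III.5]{BHPV04}, so they have a common \'etale neighborhood $(U, u)$ \cite[Corollary 2.6]{Art69}. We take $U$ affine, connected, and smooth away from $u$. Its minimal resolution is
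\[ \tilde{U} = S \times_T U = X \times_Y U. \]
After exchanging $x$ and $y$ if necessary when $n_1=n_2$, the labels of the curves match.

\begin{teo}[{\cite{Wun88, VdB04}; see \cite{Cra11} and \cite[\S\S 3, 5]{Wem11}}] \label{teo:tilting}
The sheaves $L_i=g^\ast R_i/\mathrm{torsion}$ are line bundles with $L_i.C_j=\delta_{ij}$. Their sum $L=L_0 \oplus \dots \oplus L_\ell$ is a tilting bundle: it has no higher self-extensions and generates $\DC_{qc}(X)$. Its endomorphism algebra is $A=\End_R(R_0 \oplus \dots \oplus R_\ell)$.
\end{teo}

Thus $\Phi=R\Hom(L, -)$ is an $R$-linear equivalence onto the derived category of right $A$-modules. A module splits into pieces indexed by the \emph{vertices} $0, \dots, \ell$. It is \emph{thin} if each piece has dimension one.

On each of $S$, $\tilde{U}$ and $X$, let $\HC$ be the extension closure of the $\O_s$, for $s$ outside the exceptional locus, and of the $F_i$, for all singular points. A \emph{point object} is either such an $\O_s$, or an iterated extension of the objects $F_0, \dots, F_\ell$ of one singular point, each used once, in any order.

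\begin{lemma} \label{lemma:heart}
On $X$, the functor $\Phi$ identifies $\HC$ with the finite-dimensional modules, and point objects with thin modules. In particular, $\HC$ is the heart of a bounded t-structure on the objects of $\DC^b(X)$ supported on finitely many fibers.
\end{lemma}

\begin{proof}
Over $Y \setminus 0$ the functor $\Phi$ is a Morita equivalence, so the simple modules there are the thin modules $\Phi(\O_s)$. The algebra $A$ is finite over $R$, and it is graded by polynomial degree with $A_0=\C^{\ell+1}$. So $A_{>0}$ acts nilpotently on a finite-dimensional module supported at $0$, and the simple ones are the one-dimensional modules at the vertices. These are the $\Phi(F_j)$, because $L_i.C_j=\delta_{ij}$ gives $R\Hom(L_i, F_j)=\C^{\delta_{ij}}$. Now take composition series.
\end{proof}

\subsection{Equations}

The space $\Hom_R(R_i, R_j)$ has a basis consisting of the monomials that multiply $R_i$ into $R_j$. We call these the \emph{monomials from $i$ to $j$}, and we single out some of them as \emph{arrows}. For $\ell=1$ the arrows are
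\[ a_1=x,\ a_2=y\colon 0 \to 1, \qquad p_j=x^{j-1}y^{n-j}\colon 1 \to 0 \quad (1 \leq j \leq n). \]
For $\ell=2$ they are
\begin{align*}
a_1&=x\colon 0 \to 1, & b_1&=x^{n_1-1}\colon 1 \to 2, & p_j&=x^{j-1}y^{m-jn_2}\colon 1 \to 0 \quad (1 \leq j<n_1), \\
a_2&=y\colon 0 \to 2, & b_2&=y^{n_2-1}\colon 2 \to 1, & q_j&=y^{j-1}x^{m-jn_1}\colon 2 \to 0 \quad (1 \leq j<n_2).
\end{align*}
Let $V$ be the affine scheme of thin modules with a chosen basis vector at each vertex. Each arrow is a function on $V$. The torus $\TT=\Gm^{\ell+1}$ acts by changing the basis.

\begin{lemma}[{cf. \cite[\S\S 2--3]{Wem11}}] \label{lemma:equations}
The arrows embed $V$ in an affine space. For $\ell=1$, it is the subscheme defined by
\begin{equation} \label{eq:one}
a_1p_j=a_2p_{j+1} \qquad (1 \leq j \leq n-1).
\end{equation}
For $\ell=2$, it is the subscheme defined by
\begin{equation} \label{eq:two}
\begin{gathered}
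a_1p_j=a_2b_2p_{j+1} \qquad (1 \leq j \leq n_1-2), \\
a_1p_{n_1-1}=b_1b_2=a_2q_{n_2-1}, \\
a_2q_j=a_1b_1q_{j+1} \qquad (1 \leq j \leq n_2-2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We first claim that every nonconstant monomial from $i$ is divisible by an arrow from $i$. This is clear if $i=0$ or $\ell=1$, so by symmetry let $\ell=2$ and $i=1$. If no arrow from $1$ divides $x^{j-1}y^k$, then $j<n_1$ and $k<m-jn_2$. The target of this monomial has weight $jn_2+k \in [n_2, m-1]$, which must be $0$, $1$ or $n_2$ modulo $m$. Hence $j=1$ and $k=0$, proving the claim. By induction, every monomial from $i$ is the product along a path, so the arrows embed $V$.

Each equality above compares two cycles that share a vertex and have the same monomial, so it holds on $V$. Conversely, give the arrows values in a commutative $\C$-algebra, satisfying the equations. We must show that two paths from $i$ with the same monomial $\mu$ have the same value. By induction on $\deg \mu$, the value depends only on the first arrow.

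Order the arrows from $i$ by increasing exponent of $x$. The exponent of $y$ then decreases, so the arrows dividing $\mu$ form an interval. It is therefore enough to compare two consecutive arrows $\alpha, \alpha'$ dividing $\mu$. For this we need an equation between cycles at $i$ that start with $\alpha$ and $\alpha'$, and whose monomial divides $\mu$. If $i \neq 0$, the list contains one with monomial $\lcm(\alpha, \alpha')$.

If $i=0$, then $xy$ divides $\mu$. Every line of the list equates a cycle starting with $a_1$ to a cycle starting with $a_2$, so we only need one of the monomials of the equations to divide $\mu$. For $\ell=1$ they are the $x^jy^{n-j}$ with $0<j<n$, and one of them divides $\mu$ because $\deg \mu \geq n$. For $\ell=2$ they are all the $a_1p_j$ and $a_2q_j$. If none divided $\mu$, the claim would give $b_1 \mid \mu/x$ and $b_2 \mid \mu/y$. But then $b_1b_2=a_1p_{n_1-1}$ divides $\mu$ after all.
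\end{proof}

The action of $R$ at the vertex $0$ defines a map $\pi\colon V \to Y$, and we have
\begin{equation} \label{eq:invariants}
\C[V]^{\TT}=R.
\end{equation}
Indeed, the invariants are generated by the simple cycles. These pass through the vertex $0$, except for $b_1b_2$, which equals $a_1p_{n_1-1}$. So $R \to \C[V]^\TT$ is surjective. It is injective because $\pi(\Phi(\O_s))=g(s)$, so that $\pi$ is dominant. We also see that $\pi^{-1}(0)$ is the locus where all cycles vanish.

Let $\theta=(\theta_0, \dots, \theta_\ell)$ be real numbers with sum zero. A thin module is \emph{$\theta$-semistable} (resp. \emph{$\theta$-stable}) if the sum of the $\theta_i$ over the vertices of each nonzero proper submodule is $\geq 0$ (resp. $>0$). As $\ell \leq 2$, each such sum is some $\pm\theta_i$. So only the signs of the $\theta_i$ matter, and semistable modules are stable if no $\theta_i$ is zero. By \cite{Kin94} and \eqref{eq:invariants}, the semistable locus $V^\theta$ has a good quotient $N_\theta$ by $\TT$, which is projective over $Y$. It is a geometric quotient if no $\theta_i$ is zero, and $N_0=Y$.

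We use right modules, so a submodule is a set of vertices that contains the tail of a nonzero arrow whenever it contains the head. This gives the following rule.
\begin{itemize}
\item[$(\ast)$] If $\theta_i>0$ and all other $\theta_j$ are negative, then a thin module is $\theta$-stable if and only if every vertex can be reached from $i$ along nonzero arrows.
\end{itemize}

\subsection{From the quiver to the moduli space}

We pass between $S$ and $X$ by excision \cite[Theorem 2.6.3]{TT90}. It says that if an \'etale map is an isomorphism over a closed subscheme $D$, then pullback and pushforward are inverse equivalences between the perfect complexes supported on $D$ and those supported on its preimage. In particular, complexes supported on $C$ are the same on $S$, $\tilde{U}$ and $X$.

\begin{prop} \label{prop:comparison}
Let $\tau$ be close enough to $\sigma$. For each singular point of $T$ put $\theta_i=\theta_\tau(F_i)$, with $\theta_\tau$ as in Lemma \ref{lemma:nearby} for $v=[pt]$.
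\begin{enumerate}
\item The $\tau$-(semi)stable objects of class $[pt]$ and phase near $1$ are the $\O_s$ with $s \notin \Exc(f)$, together with the point objects over singular points whose thin module is $\theta$-(semi)stable.
\item There is a morphism $M_\tau \to T$ such that $M_\tau \times_T U \cong N_\theta \times_Y U$ over $U$, for each singular point. Both $M_\tau \to T$ and $N_\theta \to Y$ are isomorphisms over the smooth locus.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lemma:heart} and excision, $\HC$ is the heart of a bounded t-structure on the objects of $\DC^b(S)$ supported on finitely many fibers. Proposition \ref{prop:phaseone}(1) gives $\HC \subset \Ps(1)$. So the filtration of such an object by its $\HC$-cohomology is its Harder--Narasimhan filtration, and the object lies in $\Ps(1)$ only if it lies in $\HC$. By Proposition \ref{prop:phaseone}(2), every object of $\Ps(1)$ of class $[pt]$ therefore lies in $\HC$, and so do its subobjects and quotients.

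In an object of $\HC$, the condition $\ch_1=0$ says that the $F_i$ of each singular point occur equally often. Also $\chi(\O_s)=\chi(F_0)=1$, and $\chi(F_i)=0$ for $i>0$. Hence the objects of class $[pt]$ in $\HC$ are exactly the point objects. Now apply Lemma \ref{lemma:nearby}.

(2) Let $\N(S)$ be the stack whose $B$-points are the perfect complexes on $S \times B$ with support proper over $B$, whose fibers over closed points are point objects. Define $\N(\tilde{U})$ and $\N(X)$ in the same way. We compare them in three steps.

\emph{The map to $T$.} We have $Rf_\ast F_0=\O_t$, and $Rf_\ast F_i=0$ for $i>0$. So for $E \in \N(S)(B)$, the fibers of $Rf_\ast E$ are sheaves of length one. Thus $Rf_\ast E$ is a $B$-flat sheaf, finite of degree one over $B$, that is, a line bundle on the graph of a morphism $\pi(E)\colon B \to T$. The support of $E$ lies in $S \times_T B$. This defines $\pi\colon \N(S) \to T$, which is the trivial $\Gm$-gerbe over the smooth locus. The same holds for $\tilde{U}$ and $X$.

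\emph{\'Etale base change.} Fix $h\colon B \to U$. The preimage of $S \times_T B$ under the \'etale map $\tilde{U} \times B \to S \times B$ contains $\tilde{U} \times_U B$ as an open and closed part, and this part maps isomorphically onto $S \times_T B$. Delete the rest of the preimage and apply excision. Pushforward then identifies the perfect complexes with these two supports, compatibly with fibers and with $Rf_\ast$. If $E$ on $\tilde{U} \times B$ corresponds to a family in $\N(S)$ lying over $B \to U \to T$, then $\pi(E)$ and $h$ lift the same map to $T$ and agree on closed points. They are equal because $U \to T$ is \'etale. The same argument applies to $X$, so
\[ \N(S) \times_T U \cong \N(\tilde{U}) \cong \N(X) \times_Y U. \]

\emph{Tilting in families.} Let $B$ be affine. The pullback of $L$ to $X \times B$ is a tilting bundle with endomorphism ring $A_B=A \otimes \O(B)$. It gives an equivalence $\Phi_B\colon \DC_{qc}(X \times B) \to \DC(A_B)$, which is linear over $Y \times B$ and commutes with derived base change in $B$. For $E \in \N(X)(B)$, each $R\Hom(L_i, E)$ is perfect over $B$, with one-dimensional fibers in degree zero. So $\Phi_B(E)$ is an $A_B$-module whose pieces are line bundles on $B$.

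Conversely, such a module is finitely generated over the noetherian ring $A_B$, so it is $\Phi_B(E)$ for a bounded above complex $E$ with coherent cohomology. The fibers of $E$ are point objects by Lemma \ref{lemma:heart}. These have uniformly bounded Tor-amplitude, so $E$ is perfect. The support of the module in $Y \times B$ is finite over $B$, so the support of $E$ is proper over $B$. Hence $\N(X) \cong [V/\TT]$. The two maps to $Y$ agree because $L_0=\O_X$.

By (1), these isomorphisms restrict to $\M_\tau \times_T U \cong [V^\theta/\TT] \times_Y U$, and both semistable loci contain everything over the smooth locus. It remains to take good moduli spaces.
\end{proof}

For $\tau=\sigma$ we have $\theta=0$ and $N_0=Y$. So $M_\sigma \to T$ is \'etale locally an isomorphism, and we obtain the following.

\begin{cor} \label{cor:wall}
In the setting of either theorem, $M_\sigma \cong T$. \qed
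\end{cor}

\section{Irreducible components via linear algebra} \label{sec:components}

\subsection{Matrices with two rows}

Let $H$ be a matrix with two rows, whose entries are linear forms in the coordinates $w$ of a projective space $\P$. Define the scheme
\[ K(H) = \{ (w, u_1, u_2) : w \neq 0,\ (u_1, -u_2)\, H(w)=0 \}/\Gm, \]
where $w$ has weight $1$ and $u_1, u_2$ have weight $-1$. It is a closed subscheme of the total space of $\O_\P(-1)^{\oplus 2}$.

\begin{lemma} \label{lemma:kernel}
Suppose that $H$ vanishes at no point of $\P$, and let $\Gamma \subset \P$ be the subscheme defined by its $2 \times 2$ minors. Then $K(H)$ is the scheme-theoretic union of the zero section and a line bundle over $\Gamma$. Zariski locally on $\P$, it is isomorphic to
\[ (\P \times 0) \cup (\Gamma \times \mathbb{A}^1) \subset \P \times \mathbb{A}^1. \]
\end{lemma}

\begin{proof}
Locally some entry of $H$ is a unit, so row and column operations bring $H$ to the form
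\[ \begin{pmatrix} 1 & 0 & \cdots & 0 \\ 0 & h_2 & \cdots & h_k \end{pmatrix}. \]
The $h_j$ generate $I_\Gamma$. In the new fiber coordinates, the ideal of $K(H)$ is
\[ (u_1) + u_2I_\Gamma = (u_1, u_2) \cap \bigl((u_1)+I_\Gamma\bigr). \qedhere \]
\end{proof}

The basic example is the Hankel matrix
\[ H[w_1, \dots, w_k] = \begin{pmatrix} w_1 & \cdots & w_{k-1} \\ w_2 & \cdots & w_k \end{pmatrix}, \]
whose minors generate the ideal of a rational normal curve in $\P^{k-1}$.

\subsection{Recognizing the surface}

Let $X' \subset N_\theta$ be the closure of the preimage of $Y \setminus 0$. It is an irreducible component, and all the others lie over $0$.

\begin{lemma} \label{lemma:transfer}
\begin{enumerate}
\item If $X'$ is smooth and contains exactly $\ell$ curves over $0$, then $X' \cong X$ over $Y$.
\item Suppose that, for every singular point of $T$, the scheme $N_\theta$ is glued from its components and $X' \cong X$ over $Y$. Then $M_\tau$ is glued from $S$ and the remaining components of the various $N_\theta$, with the same intersections.
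\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $X' \to Y$ is a resolution, so $X'$ is obtained from $X$ by blowing up points. Each blow-up would add a curve over $0$.

(2) The smooth locus of $T$ and the neighborhoods $U$ form an \'etale cover of $T$. By Proposition \ref{prop:comparison}(2), the birational map from $S$ to the closure of the smooth locus of $T$ in $M_\tau$ becomes an isomorphism on this cover. So it is an isomorphism. The same proposition identifies the fibers over $t$ and $0$, as well as the \'etale local structure along them.
\end{proof}

\section{A single curve} \label{sec:single}

We can now describe the local model for $\ell=1$. Compare \cite[\S\S 7--8]{TX22}.

\begin{prop} \label{prop:single}
Let $\ell=1$. If $\theta_1<0$, then $N_\theta \cong X$. If $\theta_1>0$, then $N_\theta$ is glued from $X' \cong X$ and $\P^{n-1}$, with $C$ identified with a rational normal curve.
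\end{prop}

\begin{proof}
Let $\theta_1<0$. By $(\ast)$, stability means that $(a_1, a_2) \neq 0$. Then \eqref{eq:one} imposes $n-1$ independent linear conditions on $p=(p_1, \dots, p_n)$, so $N_\theta$ is a line bundle over $\P^1$. The cycles $a_ip_j$ all vanish exactly on the zero section, and Lemma \ref{lemma:transfer}(1) applies.

Let $\theta_1>0$. Now stability means that $p \neq 0$, so \eqref{eq:one} says that
\[ N_\theta=K(H[p_1, \dots, p_n]). \]
By Lemma \ref{lemma:kernel}, this is glued from the zero section $\P^{n-1}$ and a line bundle over a rational normal curve. Again the locus over $0$ is the zero section. So the line bundle is $X'$, and Lemma \ref{lemma:transfer}(1) applies.
\end{proof}

\section{Multiple disjoint curves} \label{sec:disjoint}

\begin{proof}[Proof of Theorem \ref{teo:disjoint}]
Put $\epsilon_i(\tau)=\theta_\tau(\O_{C_i}(-1)[1])$ for $1 \leq i \leq r$. The classes $[pt]$ and $[\O_{C_i}(-1)]$ are linearly independent, and $\tau \mapsto Z_\tau$ is a local homeomorphism. So $\epsilon_1, \dots, \epsilon_r$ are part of a system of real coordinates centered at $\sigma$.

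By Proposition \ref{prop:comparison}(1), there are no strictly semistable objects of class $[pt]$ if all $\epsilon_i \neq 0$. If $\epsilon_i=0$, then $\O_{C_i} \oplus \O_{C_i}(-1)[1]$ is one. Hence the walls near $\sigma$ are the hypersurfaces $W_i=\{\epsilon_i=0\}$, which proves (1). Part (2) is Corollary \ref{cor:wall}. For (3), label each chamber by $I=\{i : \epsilon_i>0\}$, and combine Proposition \ref{prop:single} with Lemma \ref{lemma:transfer}(2).
\end{proof}

\section{Two intersecting curves} \label{sec:inter}

This section proves Theorem \ref{teo:inter}. Now $T$ has one singular point, and $\ell=2$.

\subsection{Walls}

As in Section \ref{sec:disjoint}, the functions $\theta_1, \theta_2$ are part of a coordinate system centered at $\sigma$, and $\theta_0=-\theta_1-\theta_2$. If no $\theta_i$ vanishes, every semistable module is stable. If $\theta_i=0$, name the other two vertices so that $\theta_j \geq 0 \geq \theta_k$. Setting one arrow $j \to k$ equal to $1$ and all other arrows equal to $0$ solves \eqref{eq:two}, and gives a strictly semistable module over $0 \in Y$. By Proposition \ref{prop:comparison}(1), the walls near $\sigma$ are therefore
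\[ W_1=\{\theta_1=0\}, \qquad W_2=\{\theta_2=0\}, \qquad W_{12}=\{\theta_1+\theta_2=0\}. \]
They bound six chambers, which proves part (1).

\subsection{Two charts}

For part (2) we take the chamber where $\theta_1>0$ and $\theta_0, \theta_2<0$. Write $p=(p_j)$ and $q=(q_j)$. By $(\ast)$, the scheme $N_\theta$ is covered by the open sets
\[ N'=\{a_2 \neq 0,\ p \neq 0\}, \qquad N''=\{b_1 \neq 0,\ (p, q) \neq 0\}. \]

On $N'$ we use the torus to set $a_2=1$, leaving the $\Gm$ that rescales the vertex $1$. The equations \eqref{eq:two} express the $q_j$ in terms of the other arrows, and what remains is
\[ (a_1, -b_2)\, H[p_1, \dots, p_{n_1-1}, b_1]=0. \]
So $N'$ is the part of $K(H[p, b_1])$ over $\P^{n_1-1} \setminus o$, where $o$ is the point $p=0$. The rational normal curve $\Gamma_1$ of this matrix passes through $o$. By Lemma \ref{lemma:kernel}, the chart $N'$ is glued from the zero section $\P^{n_1-1} \setminus o$ and a line bundle over $\Gamma_1 \setminus o$.

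On $N''$ we set $b_1=1$, leaving the $\Gm$ that rescales the vertex $0$. Write $z=p_{n_1-1}$, eliminate $b_2=a_1z$, and substitute
\[ p_j'=p_j-a_2zp_{j+1} \qquad (1 \leq j \leq n_1-2). \]
This change of variables is triangular and $\Gm$-equivariant. It is the identity where $z=0$, so the condition $(p, q) \neq 0$ becomes $(p', z, q) \neq 0$. The equations \eqref{eq:two} now read
\[ (a_1, -a_2) \begin{pmatrix} p_1' & \cdots & p_{n_1-2}' & z & q_{n_2-1} & \cdots & q_2 \\ 0 & \cdots & 0 & q_{n_2-1} & q_{n_2-2} & \cdots & q_1 \end{pmatrix} = 0. \]
Thus $N''=K(H)$ for this matrix $H$, over the space $P=\P^{n_1+n_2-3}$ with coordinates $(p', z, q)$. Every coordinate is an entry of $H$, so $H$ vanishes nowhere.

Let $J$ be the ideal of minors of $H[z, q_{n_2-1}, \dots, q_1]$. Since $J \subset (q)$, the ideal of minors of $H$ is
\[ (p')(q)+J = (q) \cap \bigl((p')+J\bigr). \]
It defines the reduced union of $\Pi_1=\{q=0\} \cong \P^{n_1-2}$ and a rational normal curve $\Gamma_2$ in $\Pi_2=\{p'=0\} \cong \P^{n_2-1}$. The two subspaces meet in the point $e=\{p'=q=0\}$, which lies on $\Gamma_2$. On the affine chart $z=1$, both $\Pi_1$ and $\Gamma_2$ are coordinate subspaces for the coordinates $p'$, $q_{n_2-1}$ and $q_j-q_{n_2-1}^{n_2-j}$ ($j \leq n_2-2$). By Lemma \ref{lemma:kernel}, the chart $N''$ is glued from the zero section $P$, a line bundle over $\Pi_1$, and a line bundle over $\Gamma_2$.

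In particular, $N_\theta$ is reduced and glued from its components.

\subsection{Irreducible components}

It remains to match the components of the two charts. The first component is $P$, which lies entirely in $N''$.

The second is $Q=\{a_1=b_2=0,\ q=0\}$. On this locus the equations \eqref{eq:two} hold identically, and stability means that $p \neq 0$ and $(a_2, b_1) \neq 0$. So the map
\[ ([p], [a_2p : b_1])\colon Q \to \P^{n_1-2} \times \P^{n_1-1} \]
identifies $Q$ with $\Bl_o \P^{n_1-1}$, with exceptional divisor $\{a_2=0\}$. In $N'$ it is the zero section. In $N''$ it is the line bundle over $\Pi_1$, because there $q=0$ forces $a_1=0$.

The locus where $a_1a_2b_1z \neq 0$ is open, lies in both charts, and misses $P \cup Q$. It is nonempty, since we may set all arrows equal to $1$. So it is dense in the line bundles over $\Gamma_1 \setminus o$ and over $\Gamma_2$, and these two cover a single smooth component. All cycles vanish on $P \cup Q$, so this last component is $X'$.

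The chart $N''$ shows that $P \cap Q=\Pi_1$, which is the exceptional divisor of $Q$, and that $P \cap X'=\Gamma_2$. The intersection $Q \cap X'$ is $\Gamma_1 \setminus o$ in $N'$. In $N''$ it is the fiber over $e$, an affine line with coordinate $a_2$, and all its points but one lie in $N'$. Hence $Q \cap X'$ is the closure of $\Gamma_1 \setminus o$ in $Q$, which is the strict transform $\tilde{\Gamma}_1$.

Finally, consider a point of $N_\theta$ over $0 \in Y$. All cycles vanish there, and every vertex can be reached from $1$, so the arrows $a_1, b_2$ into $1$ vanish. We also have $a_2q=0$, so the point lies in $P \cup Q$. Thus the curves of $X'$ over $0$ are exactly $\tilde{\Gamma}_1$ and $\Gamma_2$, and $X' \cong X$ by Lemma \ref{lemma:transfer}(1). The rational function $y^{n_2}/x=a_1p_1/a_1p_2=p_1/p_2$ is nonconstant on $\tilde{\Gamma}_1$, whereas it vanishes along $C_2$. So $\tilde{\Gamma}_1=C_1$ and $\Gamma_2=C_2$.

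By Lemma \ref{lemma:transfer}(2), the moduli space $M_\tau$ is glued from $S$, $P=\P^{n_1+n_2-3}$ and $Q=\Bl_o \P^{n_1-1}$ along
\[ P \cap Q=\Pi_1, \qquad S \cap P=C_2=\Gamma_2, \qquad S \cap Q=C_1=\tilde{\Gamma}_1. \]
This completes the proof of Theorem \ref{teo:inter}. \qed

\begin{thebibliography}{AHLH23}

\bibitem[AB13]{AB13} D. Arcara and A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013), 1--38.

\bibitem[AHLH23]{AHLH23} J. Alper, D. Halpern-Leistner, and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

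\bibitem[Art69]{Art69} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[AS18]{AS18} E. Arbarello and G. Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. \textbf{329} (2018), 649--703.

\bibitem[BCZ17]{BCZ17} A. Bayer, A. Craw, and Z. Zhang, \emph{Nef divisors for moduli spaces of complexes with compact support}, Selecta Math. \textbf{23} (2017), 1507--1561.

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

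\bibitem[Cra11]{Cra11} A. Craw, \emph{The special McKay correspondence as an equivalence of derived categories}, Q. J. Math. \textbf{62} (2011), 573--591.

\bibitem[Kar17]{Kar17} J. Karmazyn, \emph{Quiver GIT for varieties with tilting bundles}, Manuscripta Math. \textbf{154} (2017), 91--128.

\bibitem[Kin94]{Kin94} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Nim26]{Nim26} S. Nimura, \emph{Ishii's conjecture and Bridgeland stability conditions for dihedral reflection groups} (2026), arXiv:2605.22474.

\bibitem[PT19]{PT19} D. Piyaratne and Y. Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019), 175--219.

\bibitem[Tod08]{Tod08} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on $K3$ surfaces}, Adv. Math. \textbf{217} (2008), 2736--2781.

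\bibitem[Tod13]{Tod13} Y. Toda, \emph{Stability conditions and extremal contractions}, Math. Ann. \textbf{357} (2013), 631--685.

\bibitem[TT90]{TT90} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol. III, Progr. Math., vol. 88, Birkh\"auser, 1990, 247--435.

\bibitem[TX22]{TX22} R. Tramel and B. Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, Adv. Geom. \textbf{22} (2022), 383--408.

\bibitem[VdB04]{VdB04} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[Vil25a]{Vil25a} N. Vilches, \emph{Stability conditions on surfaces and contractions of curves} (2025), arXiv:2508.07019.

\bibitem[Vil25b]{Vil25b} N. Vilches, \emph{Some examples of moduli spaces on surfaces via wall-crossing} (2025), arXiv:2509.10269.

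\bibitem[Wem11]{Wem11} M. Wemyss, \emph{Reconstruction algebras of type $A$}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3101--3132.

\bibitem[Wun88]{Wun88} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.

\end{thebibliography}

\end{document}
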